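\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\Gc{\mathcal{G}}
\newcommand\Gb{\mathbb{G}}
\newcommand\Zb{\mathbb{Z}}
\newcommand\Pb{\mathbb{P}}
\newcommand\Eb{\mathbb{E}}
\newcommand\mf{\mathfrak{m}}
\newcommand\eps{\varepsilon}
\newcommand\sm{\setminus}
\newcommand\comp{\mathrm{c}}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\defi}{def}
\DeclareMathOperator{\Bin}{Bin}

\title{Group connectivity of random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is $\Zb_3$-connected if it can be oriented with any prescribed out-degrees modulo $3$ that have the correct sum. Jaeger, Linial, Payan, and Tarsi conjectured in 1992 that every $5$-edge-connected graph has this property. We prove their conjecture for almost all $5$-regular graphs.

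More generally, for every $q\geq3$ and $d\geq2q-1$, the random $d$-regular graph asymptotically almost surely realizes all compatible prescriptions of out-degrees modulo $q$. This was known for $d\geq2q$. At $d=2q-1$, where edge-connectivity alone is in general insufficient, only particular prescriptions had been treated. We also show that for $d=2q-2$ every prescription can be met at all but a vanishing proportion of the vertices, and that this fails for every smaller degree.
\end{abstract}

\maketitle

\section{Introduction}

Fix $d\geq3$ and let $\Gc_{N,d}$ be chosen uniformly from the simple $d$-regular graphs on $N$ labeled vertices. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $N\to\infty$ with $Nd$ even.

For a graph $G$, call a prescription $b\colon V(G)\to\Zb_q$ \emph{compatible} if its values add up to the number of edges modulo $q$. An orientation \emph{realizes} $b$ if the out-degree of each vertex $v$ is congruent to $b(v)$. Which graphs realize every compatible prescription? For odd $q$ such graphs are called \emph{strongly $\Zb_q$-connected}, and for $q=3$ simply \emph{$\Zb_3$-connected}.

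Jaeger, Linial, Payan, and Tarsi \cite{JLPT} conjectured that $5$-edge-connected graphs are $\Zb_3$-connected. The conjecture is open, and by a theorem of Kochol \cite{Kochol} it implies Tutte's $3$-flow conjecture. Lai \cite{Lai} extended it to all odd $q$, with edge-connectivity $2q-1$. Following the work of Thomassen \cite{Thomassen} and of Lov\'asz, Thomassen, Wu, and Zhang \cite{LTWZ}, Jafari \cite{Jafari1} recently proved that edge-connectivity $2q$ suffices for every $q$, as do $q$ edge-disjoint spanning trees. On the other hand, edge-connectivity $2q-1$ does not suffice for odd $q\geq11$ \cite{HLWZ}.

Since $\Gc_{N,d}$ is a.a.s.~$d$-connected, Jafari's theorem answers the question for random regular graphs of degree $d\geq2q$. At the conjectured degree $d=2q-1$ there are too few edges for $q$ spanning trees, and the results we know of concern particular prescriptions.

The most studied one is $b\equiv p$ for $q=2p+1$, which comes from Jaeger's circular flow conjecture. It was shown to be a.a.s.~realizable for large $p$ in \cite{AP}, for $p=1$ in \cite{PW}, for $p=2$ in \cite{DHP}, for $p=3,4$ in \cite{GIL}, and for all $p$ in \cite{Jafari2}, where further references can be found. The prescription $b\equiv0$ corresponds to decompositions into $q$-stars; see \cite{DP,DGILP,Harangi}.

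In this paper we show that a single random graph of degree $2q-1$ works for all $q^{N-1}$ compatible prescriptions.

\begin{theorem}\label{thm:main}
Let $q\geq3$ and $d\geq2q-1$. Then $\Gc_{N,d}$ a.a.s.~has the property that \textbf{every} compatible $b\colon V\to\Zb_q$ is realized by some orientation.

In particular, $\Gc_{N,5}$ is a.a.s.~$\Zb_3$-connected, and $\Gc_{N,4p+1}$ is a.a.s.~strongly $\Zb_{2p+1}$-connected for every $p\geq1$.
\end{theorem}

If a few errors are tolerated, we can lower the degree once more and reach the exact threshold.

\begin{theorem}\label{thm:approx}
Let $q\geq3$ and $\eps>0$. Then $\Gc_{N,2q-2}$ a.a.s.~has the property that every $b\colon V\to\Zb_q$ is met by some orientation at all but $\eps N$ vertices.
\end{theorem}

No smaller degree works. If $d\leq2q-3$ and $b\equiv\lfloor d/2\rfloor+1$, then a vertex with the correct residue has out-degree at least $(d+1)/2$, so at least $N/(d+1)$ vertices are wrong. Changing $b$ at one vertex makes it compatible. Thus Theorem~\ref{thm:main} is also false for $d\leq2q-3$. Whether it holds for $d=2q-2$ remains open.

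Our proof makes no use of arithmetic. Call a set $L\subseteq\Zb$ \emph{$k$-dense} if it meets every interval of $k+1$ integers. Given a list $L(v)\subseteq\Zb$ for each vertex, say that an orientation \emph{satisfies} $v$ if the out-degree of $v$ lies in $L(v)$.

\begin{theorem}\label{thm:lists}
Let $k\geq2$ and $d\geq2k+1$. Then $\Gc_{N,d}$ a.a.s.~has the property that for every choice of $k$-dense lists some orientation satisfies all vertices with at most one exception.
\end{theorem}

This implies Theorem~\ref{thm:main}: residue classes modulo $q$ are $(q-1)$-dense, and compatibility forces the correct residue at the last vertex.

\subsection*{Proof method}
We build on the approach of Harangi \cite{Harangi} to star decompositions. Once the exact out-degrees are decided, an orientation exists if and only if certain subset inequalities hold, and in a random graph these can be checked by first moment estimates. Here the out-degrees have to be selected from lists that may depend on the graph. We therefore reserve a sparse expanding subgraph, satisfy nearly all lists using the other edges, and move the remaining errors to well-separated vertices of the reserved subgraph. The subset inequalities then allow us to remove all these errors at once.

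The approximate step needs a union bound over exponentially many systems of lists. We compare the configuration model, by interpolation \cite{BGT,Salez}, with a spatially coupled model in which a greedy algorithm works. This use of spatial coupling comes from coding theory and random constraint satisfaction \cite{GMU,HMU,AHMU}. We carry out the comparison for exponential moments, and we superimpose many independent couplings. Together these make the failure probability smaller than $e^{-KN}$ for any fixed $K$.

\subsection*{Notations}
We write $V$ for the vertex set and $U^\comp=V\sm U$. The number of edges within $U$ is $e[U]$, and $e[U,U^\comp]$ is the size of the cut. In an oriented graph, $\out(v)$ is the out-degree of $v$, while $\out(U)$ and $\inn(U)$ count the edges leaving and entering $U$. For a function $z$ on $V$ we put $z(U)=\sum_{v\in U}z(v)$.

\subsection*{Organization of the paper}
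Section~\ref{sec:cond} recalls the deterministic criteria, and Section~\ref{sec:sparse} contains the first moment estimates. We prove Theorem~\ref{thm:approx} in Section~\ref{sec:approx} and Theorem~\ref{thm:lists} in Section~\ref{sec:exact}. The proofs of four lemmas used in those two sections are deferred to Section~\ref{sec:tech}.

\section{Conditions for orientations}\label{sec:cond}

The following criterion is due to Hakimi \cite{Hakimi}; see also \cite{FG} and \cite[Lemma 2.1]{Harangi}.

\begin{lemma}\label{lem:hakimi}
Let $G$ be a multigraph.
\begin{enumerate}[(i)]
\item Given $\kappa\colon V\to\Zb$, there is an orientation with $\out(v)\geq\kappa(v)$ for all $v$ if and only if
\begin{equation}\label{eq:hall}
\kappa(U)\leq e[U]+e[U,U^\comp]\quad\text{for all }U\subseteq V.
\end{equation}
\item Suppose that $G$ is oriented and that $z\colon V\to\Zb$ has sum $0$. Then $G$ can be reoriented so that each out-degree changes by $z(v)$ if and only if
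\begin{equation}\label{eq:cut}
-\out(U)\leq z(U)\leq\inn(U)
\end{equation}
for all $U\subseteq V$. Moreover, \eqref{eq:cut} holds for $U$ if and only if it holds for $U^\comp$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Hall's theorem for assigning edges to their tails. For (ii), apply (i) with $\kappa(v)=\out(v)+z(v)$. As $\kappa(V)$ is the number of edges, all the lower bounds must be attained. Condition \eqref{eq:hall} becomes $z(U)\leq\inn(U)$, and complementation interchanges the two inequalities in \eqref{eq:cut}.
\end{proof}

We use the density of the lists through the following observation. If $L(v)$ is $k$-dense and we are free to choose the directions of $k$ non-loop edges at $v$, then we can satisfy $v$, however its other edges are directed.

\section{Sparse sets and expansion}\label{sec:sparse}

Let $\Gb_{N,d}$ be the configuration model, in which $d$ half-edges per vertex are paired uniformly at random. Properties that hold a.a.s.~for $\Gb_{N,d}$ also hold a.a.s.~for $\Gc_{N,d}$; see \cite{Wormald}.

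\begin{lemma}[{\cite[Lemma 3.2]{Harangi}}]\label{lem:sparse}
For $d\geq3$ and $\gamma>0$ there is $\delta>0$ such that a.a.s.~every set $U$ of at most $\delta N$ vertices of $\Gb_{N,d}$ has $e[U]\leq(1+\gamma)|U|$.
\end{lemma}

\begin{corollary}\label{cor:depth}
For $d\geq3$ and $\eps>0$ there is $R$ such that the following holds a.a.s. From any acyclically oriented subgraph of $\Gb_{N,d}$ one can delete at most $\eps N$ edges so that every remaining directed path has at most $R$ vertices.
\end{corollary}

\begin{proof}
Take an integer $g\geq3/\eps$ and apply Lemma~\ref{lem:sparse} with $\gamma=1/g$. Cut a topological order into a bounded number of intervals of size at most $\delta N$. It suffices to leave no directed path with more than $g$ vertices inside an interval.

Consider a connected component with $u>g$ vertices of the subgraph induced on an interval. Deleting at most $\gamma u+1\leq2\gamma u$ edges turns it into a tree. This tree has an integer height function that increases by one along every directed edge. Delete the edges whose tail has height in the least used residue class modulo $g$. This removes at most $\gamma u$ further edges and all long directed paths.
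\end{proof}

The next two statements concern a different model. Let $d\geq5$, let $C$ be a Hamilton cycle on $V$, and put
\[ G=C\cup G_1,\qquad G_1=\Gb_{N,\Delta},\qquad\Delta=d-2, \]
where $G_1$ is independent of $C$. Cut $C$ into \emph{blocks} of $\ell$ consecutive vertices, the last one possibly shorter. A \emph{link} is an edge of $G_1$, or an edge of $C$ between two blocks. Let $\widehat G$ be the multigraph whose nodes are the blocks and whose edges are the links. Its degrees are at most $d\ell$. Loops and pairs of parallel edges count as cycles.

\begin{lemma}\label{lem:blocks}
Fix $\ell\geq1$ and $0<\gamma\leq1$. A.a.s.~every set of $u$ nodes of $\widehat G$, where $1\leq u\leq(d\ell)^{-7/\gamma}N$, spans fewer than $(1+\gamma)u$ edges.
\end{lemma}

\begin{proof}
Put $x=u/N$. The number of sets of $u$ nodes that form $i$ arcs along $C$ is at most $\binom Ni2^u\leq(2e)^ux^{-i}$. Such a set spans $u-i$ links from $C$. If it violates the claim, then it spans at least $j=\lceil i+\gamma u\rceil\leq2u$ edges of $G_1$. Choosing one half-edge from each of $j$ such edges, we bound the probability of this by
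\[ \binom{\Delta\ell u}{j}(2\ell x)^j\leq(2d\ell)^{2u}(2\ell)^{2u}x^{i+\gamma u}. \]
Sum over the at most $2^u$ values of $i$. The expected number of violating sets of size $u$ is at most $\big((d\ell)^6x^\gamma\big)^u$. This is at most $5^{-u}$, and it tends to $0$ for each fixed $u$. Hence the sum over $u$ tends to $0$.
\end{proof}

For $Y\subseteq V$, let $G/Y$ be obtained by deleting the edges within $Y$ and identifying the vertices of $Y$.

\begin{corollary}\label{cor:closure}
Fix $\ell,r\geq1$ and put $\Lambda=(d\ell)^r$. A.a.s.~any family of at most $\Lambda^{-20}N$ blocks is covered by a union $Y$ of at most $\Lambda^{-18}N$ blocks such that every cycle of $G/Y$ has more than $r$ links.
\end{corollary}

\begin{proof}
The expected number of cycles of length at most $r$ in $\widehat G$ is bounded. Indeed, for large $N$ such a cycle uses $j\geq1$ edges of $G_1$, and there are $O(N^j)$ candidates, each of probability $O(N^{-j})$. Add the nodes of these cycles to the given family. We obtain $u_0\leq2\Lambda^{-20}N$ nodes, and may assume $u_0\geq1$.

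An \emph{ear} is a path of length between $2$ and $r$ in $\widehat G$ whose ends, possibly equal, are in the current family and whose inner nodes are not. As long as there is an ear, add its inner nodes. Each step adds more edges than nodes. After $3u_0$ steps we would have $u\leq3ru_0\leq\Lambda^{-18}N$ nodes spanning at least $u+2u_0$ edges. This contradicts Lemma~\ref{lem:blocks} with $\gamma=1/(2r)$, so the process stops earlier.

Let $Y$ be the union of the final family. Blocks are paths along $C$. Hence a cycle of $G/Y$ with at most $r$ links would give either an ear, or a cycle of $\widehat G$ of length at most $r$ outside the family. Neither exists.
\end{proof}

The last estimate provides the expansion of the reserved subgraph.

\begin{lemma}\label{lem:expand}
Let $F$ be a matching with $m$ edges on a set $W$, let $J$ be the set of its endpoints, and let $C^\circ$ be a uniformly random directed Hamilton cycle on $W$. With probability tending to $1$ as $m\to\infty$, we can orient $F$ so that in $C^\circ\cup F$
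\begin{equation}\label{eq:expand}
\min\big(\inn(U),\out(U)\big)\geq\frac{|U\cap J|}{400}\quad\text{whenever }|U\cap J|\leq m.
\end{equation}
\end{lemma}

\begin{proof}
Suppressing the vertices outside $J$ gives a cycle of length $2m$ together with a uniform perfect matching. Put $\gamma=1/100$. In this cubic multigraph we count the sets of size $s\leq m$ that have at most $\gamma s$ boundary edges.

By specifying the boundary edges on the cycle, we get at most $2(2em/(\gamma s))^{\gamma s}$ candidates. For each of them there are at most $(e/\gamma)^{\gamma s}$ choices for the points matched to the outside. The other points are matched among themselves with probability at most $(s/(2m))^{(1-\gamma)s/2}$. So the expected number of such sets is at most
\[ 2\left((e/\gamma)^{2\gamma}\Big(\frac{s}{2m}\Big)^{(1-3\gamma)/2}\right)^s\leq2\cdot0.9^s . \]
The left-hand side tends to $0$ for fixed $s\geq1$, so a.a.s.~there is no such set. Consequently $\inn(U)+\out(U)\geq|U\cap J|/100$ whenever $|U\cap J|\leq m$, however $F$ is oriented.

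Split $J$ into $m$ pairs that are consecutive along $C^\circ$. These pairs and $F$ form alternating cycles, so $F$ can be oriented with one head and one tail in each pair. Suppose that $a$ edges of $C^\circ$ leave $U$. Then $a$ edges of $C^\circ$ enter $U$, and $U$ splits at most $2a$ pairs. Therefore
\[ |\inn(U)-\out(U)|\leq2a\leq2\min\big(\inn(U),\out(U)\big). \]
The minimum is thus at least a quarter of the sum.
\end{proof}

\section{Approximate orientations}\label{sec:approx}

Suppose that a graph has an \emph{acyclic} orientation with out-degrees at least $\kappa(v)$. Then any $\kappa(v)$-dense lists can be satisfied greedily, in topological order. We show that inside a random regular graph acyclicity can be dropped at a negligible cost.

\begin{theorem}\label{thm:hall}
For $d\geq3$ and $\eps>0$ the following holds a.a.s. Let $G'$ be any spanning subgraph of $\Gc_{N,d}$, let $\kappa\colon V\to\Zb_{\geq0}$ satisfy \eqref{eq:hall} in $G'$, and let $L(v)$ be $\kappa(v)$-dense for each $v$. Then some orientation of $G'$ satisfies all but $\eps N$ vertices.
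\end{theorem}

Theorem~\ref{thm:approx} is the special case $G'=\Gc_{N,2q-2}$ and $\kappa\equiv q-1$.

We need two lemmas, proved in Section~\ref{sec:tech}. For a finite set $X$, a nonempty $\Omega\subseteq\{0,1\}^X$, and a partial matching $\mf$ of $X$, define
\[ \cost(\mf)=\min_{\sigma\in\Omega}\big|\{xy\in\mf:\sigma_x=\sigma_y\}\big|. \]
If $X$ is partitioned into classes of even size, the \emph{classwise matching} is the union of independent uniform perfect matchings of the classes.

\begin{lemma}\label{lem:interpol}
Let $X$ be partitioned into at most $p$ classes of even size. Let $\mf$ be a uniform perfect matching of $X$ and let $\mf'$ be the classwise matching. For every $\beta>0$ and every nonempty $\Omega$,
\[ \log\Eb e^{\beta\cost(\mf)}\leq\log\Eb e^{\beta\cost(\mf')}+O\big(|X|^{2/3}\big), \]
where the implied constant depends only on $\beta$ and $p$.
\end{lemma}

In an ordering of the vertices of a $2j$-regular multigraph $\Gamma$, call a vertex \emph{deficient} if it has fewer than $j$ edges to earlier vertices. Let $\defi(\Gamma)$ be the least possible number of deficient vertices.

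\begin{lemma}\label{lem:classes}
For $j\geq1$ and $\beta,\eps>0$ there is a constant $K$ with the following property. For every $n$, the half-edges of $n$ vertices of degree $2j$ can be partitioned into at most $K$ classes of even size so that the multigraph $\Gamma$ given by the classwise matching satisfies
\[ \Eb e^{\beta\defi(\Gamma)}\leq Ke^{\beta\eps n}. \]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hall}]
We work in $\Gb_{N,d}$ and prove the theorem with $2\eps$ in place of $\eps$. Take $R$ from Corollary~\ref{cor:depth}. An \emph{instance} consists of edge-disjoint spanning subgraphs $A,B$ and lists $L(v)$ such that
\begin{itemize}
\item $A$ is acyclically oriented and its directed paths have at most $R$ vertices;
\item each $v$ has even degree $2j(v)$ in $B$;
\item $L(v)$ is $\big(\out_A(v)+j(v)\big)$-dense.
\end{itemize}
It suffices to show that a.a.s., for every instance, some orientation of $A\cup B$ satisfies all but $\eps N$ vertices. Indeed, orient $G'$ by Lemma~\ref{lem:hakimi}(i) and move directed cycles into $B$ until the rest is acyclic. Obtain $A$ from the rest by Corollary~\ref{cor:depth}. The deleted edges keep their directions, and we replace the lists of their at most $\eps N$ tails by $\Zb$. This gives an instance.

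The \emph{code} of an instance records for each half-edge whether it belongs to $B$, is a tail in $A$, is a head in $A$, or is unused. It also records the sets $L(v)\cap[0,d]$. There are at most $4^{dN}2^{(d+1)N}\leq e^{3dN}$ codes.

Fix a code and let $X$ be the set of half-edges that it assigns to $B$. Condition on $X$ being paired within itself, and on the pairing outside $X$. These data determine $A$ and decide whether the code describes an instance; assume that it does. The pairing $\mf$ of $X$ is still uniform. Let $\Omega$ consist of those $\sigma\in\{0,1\}^X$ for which some reorientation $A'$ of $A$ has
\[ \out_{A'}(v)+\sum_{x\in X\text{ at }v}\sigma_x\in L(v)\quad\text{for all }v. \]
We read $\sigma_x=1$ as ``$x$ is a tail''. A pair with $\sigma_x=\sigma_y$ can be corrected at the expense of one vertex. So it is enough to prove that $\Omega\neq\emptyset$ and that
\begin{equation}\label{eq:goal}
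\Pb\big(\cost(\mf)>\eps N\big)\leq e^{-4dN+o(N)},
\end{equation}
uniformly in the code and the conditioning.

The \emph{level} of $v$ is the number of vertices on a longest directed path of $A$ starting at $v$. Group the vertices by their level and the value of $j(v)$. To each group with $j\geq1$ apply Lemma~\ref{lem:classes} with parameters $\beta d$ and $\eps/(2d)$, where $\beta=8d/\eps$. This partitions $X$ into a bounded number of classes. The classwise matching $\mf'$ produces independent regular multigraphs $\Gamma_1,\Gamma_2,\dots$ on these groups.

We construct $\sigma\in\Omega$ greedily. Treat the groups in order of decreasing level, and each $\Gamma_i$ in the reverse of an optimal ordering. When $v$ is treated, its out-edges in $A$ are still undecided, since they lead to lower levels. If $v$ is not deficient, give the two halves of each loop at $v$ different values. Give each half-edge of $v$ whose partner is at a treated vertex the value opposite to that partner. At least $j(v)$ half-edges remain free, so $v$ can be satisfied. If $v$ is deficient, satisfy it while ignoring the partners of its half-edges. Thus $\Omega\neq\emptyset$ and
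\[ \cost(\mf')\leq d\sum_i\defi(\Gamma_i). \]
Lemmas~\ref{lem:interpol} and~\ref{lem:classes} now give $\Eb e^{\beta\cost(\mf)}\leq e^{\beta\eps N/2+o(N)}$. Markov's inequality yields \eqref{eq:goal}.
\end{proof}

\section{Exact orientations in random regular graphs}\label{sec:exact}

In this section we prove Theorem~\ref{thm:lists}. We may increase $k$ to $\lfloor(d-1)/2\rfloor$, so that $\Delta=d-2\in\{2k-1,2k\}$. Note that $\Delta\geq k+1$.

Fix a set $W$ of $\lfloor\theta N\rfloor$ vertices, where $\theta\in(0,1/2)$ is specified below. Let the cycle $C$ run through $W$ in uniformly random order, and then through $W^\comp$ in a fixed order. Write $P$ for the resulting directed path on $W$, and let $G=C\cup G_1$ as in Section~\ref{sec:sparse}.

We use the following contiguity theorem \cite{Janson}, \cite[Section 4]{Wormald}: $\Gc_{N,d}$ has the same a.a.s.~properties as the union of a uniform Hamilton cycle and an independent $\Gc_{N,d-2}$, conditioned to be simple. Up to relabeling, that union is $G$ conditioned to be simple, an event whose probability is bounded away from $0$. So it suffices to prove the theorem for $G$ under this conditioning, and Theorem~\ref{thm:hall} is available for $G$.

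Two more lemmas are deferred to Section~\ref{sec:tech}. The first will let us push errors into $W$. Consider ordered pairs $(u,v)$ of adjacent vertices. If $v\in W$, call the pair \emph{$t$-good} for every $t\geq0$. If $v\notin W$, the pair is not $0$-good, and it is \emph{$(t+1)$-good} if at least $k$ pairs $(v,w)$ with $w\neq u$ are $t$-good.

\begin{lemma}\label{lem:good}
There are $\theta\in(0,1/2)$ and $t_0$ such that, for each fixed $t\geq t_0$, a.a.s.~at most $2d\cdot2^{-2^{t-t_0}}N$ pairs are not $t$-good.
\end{lemma}

Fix this $\theta$. The second lemma says that we can afford to reserve $P$ and a little more. In an orientation of $G_1$, call a vertex \emph{special} if all its $\Delta$ edges point away from it and end in $W$.

\begin{lemma}\label{lem:budget}
There is $c>0$ such that for every $\eta>0$ the graph $G_1$ a.a.s.~has an orientation with the following properties.
\begin{enumerate}[(i)]
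\item With at most $\eta N$ exceptions, vertices in $W$ have out-degree at least $k$ and vertices in $W^\comp$ have out-degree at least $k-1$.
\item Each of $W$ and $W^\comp$ contains at least $cN$ special vertices.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lists}]
Let $t$ be a large constant and set
\[ \ell=t^2,\qquad r=2t+2000,\qquad\eta=e^{-t^2},\qquad\Lambda=(d\ell)^r. \]
Since $\Lambda=e^{O(t\log t)}$, we can choose $t\geq t_0$ so that $\Lambda\geq14/c$ and
\begin{equation}\label{eq:constants}
2\eta+2e^{-c\ell/d}+2d\cdot2^{-2^{t-t_0}}<\Lambda^{-20}.
\end{equation}
None of the a.a.s.~events used below depends on the lists.

\medskip\noindent\textbf{Step 1: reserving edges.}
Orient $G_1$ as in Lemma~\ref{lem:budget}, without looking at $C$. Greedily choose a matching $F$ of $m=\lfloor cN/d\rfloor$ edges of $G_1$, each leaving a special vertex of $W$. Its set of endpoints $J$ lies in $W$, and the order of $P$ is independent of $F$.

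Close $P$ into a cycle $C^\circ$ by an auxiliary edge. By Lemma~\ref{lem:expand} we may reorient $F$ so that \eqref{eq:expand} holds in $H^\circ=C^\circ\cup F$. The reserved subgraph is the oriented graph $H=P\cup F$.

Cut $C$ into blocks, starting at the first vertex of $P$. A block contained in $W$ misses $J$ with probability at most $e^{-c\ell/d}$, and these events are pairwise negatively correlated. By Chebyshev's inequality, a.a.s.~at most $2e^{-c\ell/d}N$ such blocks miss $J$.

Select an odd number, at least $cN-1$, of special vertices in $W^\comp$ and number them $1,2,\dots$ along the path $C-W$. Call the even-numbered ones \emph{terminals}. Direct each stretch of this path between consecutive selected vertices away from its terminal. Direct the two end stretches towards the first and the last selected vertex. Then all edges at a terminal point away from it, no two terminals are adjacent, and each unselected vertex of $W^\comp$ gains one out-edge. Direct the two edges of $C$ between $W$ and $W^\comp$ arbitrarily.

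Let $G'$ be obtained from $G$ by deleting the edges of $H$ and all edges at terminals. In the orientation just described, all but $\eta N$ non-terminals have out-degree at least $k$ in $G'$. Here we use that a special vertex that loses an edge to $F$ keeps $\Delta-1\geq k$ out-edges. Put $\kappa(v)=k$ if $v$ has out-degree at least $k$ in $G'$, and $\kappa(v)=0$ otherwise. Then \eqref{eq:hall} holds in $G'$.

\medskip\noindent\textbf{Step 2: an approximate solution.}
Now let arbitrary $k$-dense lists be given. For a terminal $w$, let $a$ be the largest element of $L(w)\cap[0,k]$ and let $a'$ be the next element of $L(w)$. Then $a'-a\leq k+1\leq\Delta$ and $a'\leq d$. Designate $a'-a$ of the $G_1$-edges at $w$ as its \emph{switch edges}. Orient its other edges so that exactly $a$ of them point away from $w$. Then $w$ is satisfied if its switch edges all point in, and also if they all point out. Use the first setting for half of the terminals and the second for the rest. Each setting occurs at least $cN/7\geq2N/\Lambda$ times.

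All edges outside $G'$ are now oriented. Apply Theorem~\ref{thm:hall} to $G'$ with $\eps=\eta$. Where $\kappa(v)=k$, use the list $L(v)$ shifted down by the out-degree already assigned to $v$. Elsewhere use the list $\Zb$. We obtain an orientation of $G$ that extends our orientation of $H$ and of the edges at terminals, and leaves at most $2\eta N$ vertices unsatisfied.

\medskip\noindent\textbf{Step 3: pushing the errors into $W$.}
Collect all blocks that contain an unsatisfied vertex, an end of $P$, or the second vertex of a pair that is not $t$-good. Add the blocks contained in $W$ that miss $J$. By \eqref{eq:constants} there are at most $\Lambda^{-20}N$ of these blocks. Let $Y$ be given by Corollary~\ref{cor:closure}, so that $|Y|\leq\Lambda^{-17}N$.

By Lemma~\ref{lem:blocks} with $\ell=1$ and $\gamma=1/2$, every nonempty subset of $Y$ has a vertex with at most two neighbors in that subset. Hence $Y$ can be ordered so that each vertex has at most two earlier neighbors. Satisfy the vertices of $Y$ in this order. At each vertex reorient only edges that do not lead to earlier vertices; there are at least $d-2\geq k$ of them.

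For each edge $uv$ with $u\in Y$ and $v\notin Y$, the pair $(u,v)$ is $t$-good. If $v\in W$, stop at $v$. Otherwise choose $k$ pairs $(v,w)$ with $w\neq u$ that are $(t-1)$-good, and continue from each of them in the same way. This produces non-backtracking walks of length at most $t+1$, each stopping when it reaches $W$.

The girth of $G/Y$ exceeds $r$, so these walks together form a tree $T$ in $G/Y$, rooted at the contracted vertex. Its non-root inner vertices lie in $W^\comp$ and have $k$ children each. Satisfy these vertices from the root outwards, reorienting only the edges to their children.

Call the leaves of $T$ \emph{marks}. They lie in $W'=W\sm Y$, and there are at most $|Y|d^{t+1}\leq\Lambda^{-16}N$ of them. All other vertices are now satisfied. A mark was satisfied at the end of Step 2, and since then only its edge in $T$ can have been reversed. For $v\in W'$, let $z(v)$ be its out-degree at the end of Step 2 minus its current out-degree. Then $|z(v)|\leq1$, and $z$ vanishes off the marks.

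\medskip\noindent\textbf{Step 4: making the total error zero.}
Measure the distance between two vertices by the distance of their blocks in $\widehat G$. At most $\Lambda^2$ vertices are within distance $r$ of a given block, so at most $\Lambda^{-16}N$ vertices are within distance $r$ of $Y$. For either setting of Step 2, we can therefore greedily choose at least $\Lambda^{-3}N$ terminals with that setting, at distance more than $r$ from $Y$ and from each other. Their edges were not touched in Step 3.

Reversing a switch edge changes $z$ at its endpoint in $W'$, by $+1$ for one setting and by $-1$ for the other. Use the setting that moves $z(W')$ towards $0$. Reverse switch edges one at a time, finishing each terminal before starting the next, until $z(W')=0$. There are enough terminals because $|z(W')|\leq\Lambda^{-16}N$. At most one terminal is left unfinished; it will be the exceptional vertex. Declare the endpoints in $W'$ of the reversed edges to be marks as well.

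Let $H'=H-Y$. No edge of $H'$ has been reversed. We claim that
\begin{equation}\label{eq:far}
\text{every path of $H'$ between two marks has more than $r-2t-2=1998$ links.}
\end{equation}
For two leaves of $T$, the path closes into a cycle of $G/Y$ using at most $2t+2$ edges of $T$. For two neighbors of one terminal, it closes into a cycle using two switch edges. In both cases Corollary~\ref{cor:closure} applies. The remaining cases follow from the distance conditions on the chosen terminals. These conditions also show that no vertex is marked twice, so we still have $|z(v)|\leq1$.

\medskip\noindent\textbf{Step 5: checking the subset inequalities.}
It remains to reorient $H'$ so that each out-degree changes by $z(v)$. We verify \eqref{eq:cut} in $H'$. Passing to the complement in $W'$ if necessary, we may assume $|U\cap J|\leq m$. The terms of \eqref{eq:cut} are additive over the components of $H'[U]$, so we may also assume that $H'[U]$ is connected.

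Let $s$ be the number of marks in $U$. If $s=0$ there is nothing to prove. Both ends of $P$ lie in $Y$, and each vertex of $W'$ adjacent to $Y$ is a mark with exactly one edge to $Y$. Thus at most $s$ edges of $H^\circ$ join $U$ to $Y$, and they are the only boundary edges of $U$ missing from $H'$.

\smallskip\noindent\emph{First case: $s=1$.}
Let $v$ be the mark. The cycle $C^\circ$ both enters and leaves $U$. If $H$ has no edge between $v$ and $Y$, this gives \eqref{eq:cut}. If $H$ has an edge directed from $Y$ to $v$, then it is the only edge at $v$ that may have been reversed, so $z(v)\in\{-1,0\}$. The edges of $C^\circ$ leaving $U$ then belong to $H'$, so $\out(U)\geq1$ and \eqref{eq:cut} holds. The case of an edge directed from $v$ to $Y$ is symmetric.

\smallskip\noindent\emph{Second case: $s\geq2$.}
From each mark in $U$ take a path in $H'[U]$ to another mark, and keep its initial segment up to the $801$st link. By \eqref{eq:far} these $s$ segments exist and are vertex-disjoint.

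The subpath between two consecutive links of a segment contains a vertex of $J$. Indeed, either one of the two links belongs to $F$, or the subpath is a whole block, and every block in $W'$ meets $J$. Hence $|U\cap J|\geq800s$. By \eqref{eq:expand}, at least $2s$ edges of $H^\circ$ cross the boundary of $U$ in each direction. At least $s$ of those in each direction belong to $H'$, while $|z(U)|\leq s$. This proves \eqref{eq:cut}.

\smallskip
By Lemma~\ref{lem:hakimi}(ii) we can restore the out-degrees of all marks without changing any other out-degree. Every vertex is then satisfied, except possibly the unfinished terminal.
\end{proof}

\section{Technical computations}\label{sec:tech}

\subsection{Interpolation}
We prove Lemma~\ref{lem:interpol} by adapting the random walk argument of Salez \cite{Salez} to exponential moments.

Call a positive function $\Phi$ on partial matchings \emph{admissible} if for every partial matching $\mf$
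\begin{itemize}
\item $\Phi(\mf)\leq\Phi(\mf+xy)\leq e^\beta\Phi(\mf)$ for all distinct unmatched points $x,y$;
\item the matrix indexed by the unmatched points, with off-diagonal entries $\Phi(\mf+xy)$ and diagonal entries $e^\beta\Phi(\mf)$, is positive semidefinite.
\end{itemize}
The function $\Phi=e^{\beta\cost}$ is admissible. To see this, write $x\sim y$ if $\sigma_x=\sigma_y$ for every $\sigma$ attaining $\cost(\mf)$. This is an equivalence relation, and $\cost(\mf+xy)=\cost(\mf)+\mathbf 1_{x\sim y}$. So the matrix has entries $\Phi(\mf)\big(1+(e^\beta-1)\mathbf 1_{x\sim y}\big)$ and is positive semidefinite.

We prove the inequality for all admissible $\Phi$. Fixing a perfect matching of one class and averaging over it gives an admissible function on the remaining points. By induction, it is therefore enough to treat two classes $X_1,X_2$.

Let $n=|X|$ and $\delta=\lceil n^{2/3}\rceil$. Let $f(a,b,c)$ be the logarithm of the average of $\Phi$ over the matchings with $a$ pairs in $X_1$, $b$ pairs in $X_2$, and $c$ pairs across. Adding a uniform pair of a given kind to a uniform matching with given counts yields a uniform matching with the new counts. So raising one argument by $1$ increases $f$ by an amount in $[0,\beta]$.

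Suppose that $(a,b,c)$ leaves more than $\delta$ points unmatched in each class. Average the above matrix over the unmatched points of $X_i\times X_j$, and then over the matching. This gives a positive semidefinite $2\times2$ matrix $(M_{ij})$ with
\begin{gather*}
M_{12}=e^{f(a,b,c+1)},\\
M_{11}\leq(1+e^\beta/\delta)e^{f(a+1,b,c)},\qquad M_{22}\leq(1+e^\beta/\delta)e^{f(a,b+1,c)}.
\end{gather*}
From $M_{12}^2\leq M_{11}M_{22}$ we get
\begin{equation}\label{eq:convex}
f(a,b,c+1)\leq\frac{f(a+1,b,c)+f(a,b+1,c)}2+\frac{e^\beta}{\delta}.
\end{equation}

Put $f_*=f(|X_1|/2,|X_2|/2,0)$. It suffices to show that $f(a,b,c)\leq f_*+O(n^{2/3})$ for the counts $(a,b,c)$ of any perfect matching. If $c<2\delta$, then $f(a,b,c)\leq f(a,b,0)+2\beta\delta\leq f_*+2\beta\delta$.

Otherwise start from $(a,b,c-2\delta)$. Repeatedly lower the third coordinate by $1$ and raise one of the other two, chosen by a fair coin. The number of unmatched points in $X_1$ performs a simple random walk started at $2\delta$, and the total number of unmatched points stays $4\delta$. Stop when the third coordinate is $0$ or the walk is at distance $\delta$ from its start.

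There are at most $n$ steps, so the second event has probability at most $n/\delta^2$ by Kolmogorov's inequality. The final value of $f$ is at most $f_*$ in the first event, and always at most $f_*+\beta n$. Applying \eqref{eq:convex} at each step gives
\[ f(a,b,c)\leq f_*+2\beta\delta+\frac{ne^\beta}{\delta}+\frac{\beta n^2}{\delta^2}=f_*+O(n^{2/3}). \]
This proves Lemma~\ref{lem:interpol}.

\subsection{Spatial coupling on the tree}
We prepare for Lemma~\ref{lem:classes} by constructing a random labeling of the $2j$-regular tree. Fix a positive integer $g$ and put $\eta=1/g$, $w=2g^3$, and $h=gw$.

A \emph{type} consists of a position $s\in\Zb_h$, offsets $o_1,\dots,o_{2j}\in\{0,\dots,w-1\}$, and a number $\xi\in\{1,\dots,g\}$. The $i$th half-edge of a vertex of this type has \emph{label} $s+o_i\in\Zb_h$. The vertex is a \emph{seed} if $\xi=1$ or $s\in\{-w+1,\dots,0\}$.

Give the root a uniform type. Along each new edge, choose the type of the child and the index of its half-edge on that edge uniformly, subject to the two halves of the edge having equal labels. Seeds are \emph{active} at time $0$. Any other vertex is active at time $t+1$ if at least $j$ of its edges lead to vertices active at time $t$.

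The next lemma is a case of threshold saturation \cite{KRU,YJNP}. We include the area argument that proves it.

\begin{lemma}\label{lem:wave}
There is $T$ such that, with probability at least $1-4\eta$, the root is not a seed and is active at time $T$. This also holds conditionally on the indices of the half-edges by which the children are attached.
\end{lemma}

\begin{proof}
Given these indices, the children of a vertex in position $s$ independently have position $s+i$ with probability $\nu_i=\max(w-|i|,0)/w^2$. We bound the activation probabilities from below by letting each vertex use only $2j-1$ children. Put
\[ \mu(x)=\Pb\big(\Bin(2j-1,x)\geq j\big),\qquad\psi(x)=\eta+(1-\eta)\mu(x). \]
Define $y_s^t=1$ for integers $s\leq0$, and for $s\geq1$ set
\[ y_s^0=\eta,\qquad y_s^{t+1}=\psi\Big(\sum_i\nu_iy^t_{s+i}\Big). \]
Since $\nu_i=0$ for $|i|\geq w$, induction on $t$ shows that for every $s>-w$ a vertex in position $s\bmod h$ is active at time $t$ with probability at least $y_s^t$.

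The numbers $y_s^t$ are nondecreasing in $t$ and nonincreasing in $s$. Let $y_s=\lim_{t}y_s^t$, let $a=\lim_{s\to\infty}y_s$, and let $x_s=\sum_i\nu_iy_{s+i}$. Then $y_s\geq\psi(x_s)$ for all $s$. With $\delta_s=y_s-y_{s+1}$ we have $\sum_s\delta_s=1-a$ and
\[ x_s-x_{s+1}=\sum_i\nu_i\delta_{s+i}\in[0,1/w],\qquad\frac{y_s+y_{s+1}}2=a+\frac{\delta_s}2+\sum_{u>s}\delta_u. \]
Let $I(u)=\nu_u/2+\sum_{i<u}\nu_i$. The symmetry of $\nu$ gives $I(u)+I(-u)=1$, and hence
\[ \sum_s(x_s-x_{s+1})\frac{y_s+y_{s+1}}2=a(1-a)+\sum_{u,v}\delta_u\delta_vI(u-v)=\frac{1-a^2}2. \]
The left-hand side is at least $\sum_s(x_s-x_{s+1})\psi(x_{s+1})$. This is a lower Riemann sum of mesh at most $1/w$ for the increasing function $\psi$ on $[a,1]$. Therefore
\[ \frac1w\geq\int_a^1\big(\psi(x)-x\big)\,dx=\frac{\eta(1-a)^2}2+(1-\eta)\int_a^1\big(\mu(x)-x\big)\,dx. \]
The function $\mu(x)-x$ is antisymmetric about $1/2$ and nonnegative on $[1/2,1]$, so the last integral is nonnegative. By the choice of $w$ we get $a\geq1-\eta$.

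Choose $T$ with $y_s^T\geq1-2\eta$ for $1\leq s\leq h$. The root is a seed with probability at most $2\eta$, and the lemma follows.
\end{proof}

\subsection{Superimposing couplings}
We now prove Lemma~\ref{lem:classes}. Choose $g$ with $6\eta\leq\eps$, take $T$ from Lemma~\ref{lem:wave}, and put $B=(2j)^{T+1}$. Let $M$ be a large integer, to be chosen after $B$. By increasing $K$ we may assume that $n$ is large.

Give each vertex an $M$-tuple of types, so that every tuple is used the same even number of times. This leaves out $O(1)$ vertices, whose half-edges form a separate class; we disregard them until the end. Each remaining half-edge has an $M$-tuple of labels, and these tuples define the classes. All $h^M$ classes have the same even size $\pi=\Theta(n)$.

Run the activation process on $\Gamma$ separately in each of the $M$ coordinates. A vertex \emph{fails} in a coordinate if it is a seed or is not active at time $T$. It is \emph{bad} if it fails in more than $5\eta M$ coordinates. If there are at most $\eta n$ bad vertices, then in some coordinate at most $6\eta n$ vertices fail. Ordering the vertices by their activation times in that coordinate gives
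\begin{equation}\label{eq:def}
\defi(\Gamma)\leq6\eta n+O(1).
\end{equation}

Whether $v$ is bad is determined by the set $E_v$ of pairs of half-edges that have an end at distance less than $T$ from $v$. Note that $|E_v|\leq B$. We claim that for large $n$
\begin{equation}\label{eq:weight}
\sum_E\pi^{-|E|}\leq2e^{-2\eta^2M},
\end{equation}
where $E$ runs over the possible values of $E_v$ that make $v$ bad.

A value containing a cycle involves at most $|E|-1$ vertices other than $v$, so all such values contribute $O(1/n)$. For the other values, grow a tree from $v$ by choosing the partner of every new half-edge independently and uniformly from its class. A given tree $E$ arises with probability $\pi^{-|E|}$. In this experiment, given the indices of the attaching half-edges, the $M$ coordinates evolve independently, each as in the previous subsection. If the tuple of $v$ is uniform, Lemma~\ref{lem:wave} and Hoeffding's inequality show that the root is bad with probability at most $e^{-2\eta^2M}$. The tuples are equidistributed, so this proves \eqref{eq:weight} \emph{on average over $v$}, which is the form in which we use it. Precisely, if $\omega_v$ denotes the sum in \eqref{eq:weight}, then
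\[ \sum_v\omega_v\leq2e^{-2\eta^2M}n. \]

Any $i$ given disjoint pairs in a class belong to its matching with probability
\[ \frac1{(\pi-1)(\pi-3)\cdots(\pi-2i+1)}\leq(e/\pi)^i. \]
Indeed, the geometric mean of the factors in the denominator is at least $((\pi-1)!!)^{2/\pi}$, and this is at least $\pi/e$ by the concavity of the logarithm.

If more than $\eta n$ vertices are bad, then we can greedily choose $u=\lceil\eta n/B^2\rceil$ bad vertices whose balls of radius $T$ are disjoint. Their sets $E_v$ are then disjoint. Summing over the choices of these vertices and sets, we bound the probability of this event by
\[ \frac1{u!}\Big(e^B\sum_v\omega_v\Big)^u\leq\Big(2e^{B+1}B^2\eta^{-1}e^{-2\eta^2M}\Big)^u. \]
For sufficiently large $M$ this is at most $e^{-\beta n}$. Together with \eqref{eq:def} and the trivial bound $\defi(\Gamma)\leq n$, we get
\[ \Eb e^{\beta\defi(\Gamma)}\leq e^{\beta\eps n+O(1)}+1. \]
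This proves Lemma~\ref{lem:classes}.

\subsection{Good pairs}
In the last two proofs we use the local convergence of the configuration model: the proportion of vertices with a given neighborhood of bounded radius converges in probability to the corresponding probability on the limiting tree. The same then holds for events that are almost surely determined by a finite part of that tree.

For Lemma~\ref{lem:good}, the limiting tree of $G$ is as follows. The $C$-neighbors of a vertex in $W^\comp$ lie in $W^\comp$, and each $G_1$-edge independently leads to $W$ with probability $\theta$. If $\Delta=2k$, ignore one $G_1$-child of each vertex. The probabilities that a $G_1$-pair, and a $C$-pair within $W^\comp$, are not $t$-good are then at most $\varphi_t$ and $\chi_t$, respectively, where $\varphi_0=1-\theta$, $\chi_0=1$, and
\begin{align*}
\varphi_{t+1}&=(1-\theta)\,\Pb\big(\Bin(2k-2,\varphi_t)+\Bin(2,\chi_t)\geq k+1\big),\\
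\chi_{t+1}&=\Pb\big(\Bin(2k-1,\varphi_t)+\Bin(1,\chi_t)\geq k+1\big).
\end{align*}
The binomial variables in each line are independent.

First take $\theta=1/2$. The sequences decrease to limits $\varphi$ and $\chi$. If $\varphi>0$, then Markov's inequality, which is strict here, gives the contradiction
\[ \varphi\leq\tfrac12\,\Pb\big(\Bin(2k-2,\varphi)\geq k-1\big)<\varphi. \]
So $\varphi=0$, and then $\chi=0$ too.

Put $m_t=\max(\varphi_t,\chi_t)$ and choose $t_0$ with $m_{t_0}<4^{-k}$. By continuity, this inequality persists for some $\theta<1/2$. For $t\geq t_0$ we then have $m_{t+1}\leq4^km_t^{k+1}\leq m_t^2$. Hence $m_t\leq2^{-2^{t-t_0}}$. There are $dN$ pairs in total, so Lemma~\ref{lem:good} follows.

\subsection{Special vertices}
Finally we prove Lemma~\ref{lem:budget}. Let $i\in\{3,4\}$ have the parity of $\Delta$. Fix a set $Q$ containing a small proportion $\rho>0$ of each of $W$ and $W^\comp$. At each vertex outside $Q$, \emph{keep} $i$ half-edges and join the others in $k-2$ fixed pairs. At the vertices of $Q$ keep all half-edges.

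Following the joined pairs, we decompose $G_1$ into closed trails and trails between kept half-edges. Directing each trail consistently gives every vertex outside $Q$ exactly $k-2$ out-edges from its joined pairs.

Assign threshold $2$ to the vertices of $W\sm Q$, threshold $1$ to those of $W^\comp\sm Q$, and threshold $k$ to those of $Q$. Make each vertex a seed independently with probability $\alpha$, where $0<\alpha<\min(\eta/2,1/(2d))$. Seeds are active at time $0$. Another vertex is active at time $t+1$ if the number of its trails that lead to vertices active at time $t$ reaches its threshold.

Direct each trail from the end that is activated later to the end that is activated earlier. Ties and closed trails are directed arbitrarily. Every non-seed that is eventually activated has the out-degree required in (i).

On the limiting tree, let $p_t$ be the probability that the far end of a trail is active at time $t$ when that trail is disregarded. Then $p_0=\alpha$ and $p_{t+1}=\alpha+(1-\alpha)f(p_t)$. Here $f(p)$ is the probability that the far end reaches its threshold if each of its other trails independently counts with probability $p$. Given that the far end is outside $Q$, this probability is at least
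\[ \theta p^2+(1-\theta)(2p-p^2)=p+(1-2\theta)p(1-p). \]
Given that it is in $Q$, the probability is at least $p^k\geq p-(k-1)p(1-p)$. Since $\theta<1/2$, we can fix $\rho,\lambda>0$, independent of $\eta$, such that
\[ f(p)\geq p+\lambda p(1-p)\quad\text{for all }p\in[0,1]. \]
Thus $p_t\to1$, which proves (i).

For (ii), note that $p_{t+1}\leq\alpha+\Delta p_t\leq dp_t$. So there is a time $t$ with $1/(2d)\leq p_t\leq1/2$, and then $p_{t+1}-p_t\geq\lambda/(4d)$. Put $\zeta(p)=\Pb(\Bin(i-1,p)\geq2)$. A vertex of $W\sm Q$, with one of its trails disregarded, first becomes active at time $t+2$ with probability
\[ (1-\alpha)\big(\zeta(p_{t+1})-\zeta(p_t)\big). \]
As $\zeta$ is continuous and strictly increasing on $[0,1]$, this has a positive lower bound independent of $\alpha$.

Now take a vertex $v\in Q$. Consider the event that $v$ is not a seed and that each of its $\Delta$ edges leads directly to a kept half-edge of a vertex of $W\sm Q$ which, disregarding that edge, first becomes active at time $t+2$. The branches at $v$ are independent, so the probability of this event also has a positive lower bound independent of $\alpha$.

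On this event, $v$ is activated at time $t+3$, later than all its neighbors, and so $v$ is special. Both $Q\cap W$ and $Q\cap W^\comp$ have fixed positive density. This gives (ii) with $c$ independent of $\eta$, and completes the proof of Lemma~\ref{lem:budget}.

\end{document}
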